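\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}
\title{\bf Smooth normal forms for Courant algebroids\\ and quasi-Poisson groupoids}
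\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $C^\infty$ normal form problem for Courant algebroids at points with semisimple isotropy, for all real forms. The normal representation at such a point is a sum of a trivial representation and of spaces of square matrices. The Courant algebroid is then, up to an exact factor, the action Courant algebroid of this representation, with a metric that is constant on orbits. There are exactly two exceptions. Real $4\times4$ matrices carry an additional invariant, which is flat at the origin, and for real $2\times2$ matrices even the foliation may fail to be linearizable. As an application, proper quasi-Poisson groupoids with semisimple isotropy and semisimple double are described locally by transformation groupoids of Manin pairs.
\end{abstract}

\tableofcontents

\section{Introduction}

Quasi-Poisson groupoids were introduced by Iglesias Ponte, Laurent-Gengoux and Xu \cite{ILX} as a common setting for momentum map theories. By their universal lifting theorem, an $\alpha$-connected and $\alpha$-simply connected quasi-Poisson groupoid is determined by its quasi-Lie bialgebroid $(A,\delta,\Omega)$. Up to a twist, the latter is a Courant algebroid $E=A\oplus A^*$, its double, together with the Dirac structure $A$ \cite{LWX,Roy}. The main example of \cite{ILX} is the groupoid $G\times D/G\rightrightarrows D/G$ of a Manin pair $(\dd,\mathfrak g)$, which accounts for the momentum maps of \cite{AK}. Its double is the action Courant algebroid $D/G\times\dd$. One would like to know how far a general quasi-Poisson groupoid is from an example of this kind, and in particular what happens where the leaves of the double degenerate.

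At each point, a Courant algebroid has a quadratic isotropy Lie algebra $\dd$, acting on the normal space $V$ to the leaf. The problem of comparing the Courant algebroid with its linear approximation $V\times\dd$ was posed by Bischoff, Bursztyn, Lima and Meinrenken \cite{BBLM}; for first results see \cite{Lima}. For Poisson structures and Lie algebroids, the corresponding smooth theorems of Conn \cite{Conn} and Monnier--Zung \cite{MoZ} require a \emph{compact} semisimple Lie algebra. Weinstein showed that smooth Poisson linearization fails for $\fsl_2(\R)$ and whenever the real rank is at least two \cite{W83,W87}. The positive answer for the single Lie algebra $\fsl_2(\C)$, due to M\u arcu\c t and Zeiser \cite{MZ}, uses a Nash--Moser argument.

We show that Courant algebroids behave differently. The main result is the following.

\begin{quote}
{\bf Normal form theorem.} Let $E$ be a smooth Courant algebroid whose isotropy Lie algebra $\dd$ at a point $x$ is semisimple. Then $V$ is the sum of a trivial representation and of blocks
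\[
M_n(\R),\qquad M_n(\C),\qquad M_n(\HH),\qquad \Herm_n .
\]
If neither $M_2(\R)$ nor $M_4(\R)$ occurs, then near $x$ the Courant algebroid $E$ is isomorphic to the product of $T\R^k\oplus T^*\R^k$ with the action Courant algebroid $V\times\dd$, whose metric is a smooth function on $V$, constant on orbits. If $M_4(\R)$ occurs and $M_2(\R)$ does not, the same holds after a twist by an explicit flat $3$-form. Both exceptions are necessary.
\end{quote}

Thus there is no restriction on the real rank, and the singular foliation of $E$ is smoothly linearizable unless $M_2(\R)$ occurs. The exceptions come from $H^1(SO(2))$ and from the second generator of $H^3(SO(4))$. Neither is visible in Taylor series. The variation of the metric cannot be removed in general, since it changes the \v Severa classes of the leaves.

For proper quasi-Poisson groupoids the exceptional blocks cannot appear, and the Dirac structure can be normalized as well. This gives the local description of Theorem \ref{groupoid}, which extends Zung's normal form \cite{Zung}, at fixed points with semisimple isotropy group, from quasi-symplectic groupoids to a class of degenerate structures. We do not treat isotropy algebras with a radical. There the problem includes the doubles of arbitrary Lie algebroids.

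The proof does not use the Nash--Moser method. Its formal part is an application of Whitehead's lemmas, and the difficulty is to remove flat terms. We first remove them on a cone around the unitary matrices, where Reeb stability applies. We then spread the result by the flow that decreases the norm along orbits. The use of such a flow for flat terms is taken from \cite{MZ}, and the limit of two composed flows is Nelson's proof of Sternberg's theorem \cite{Nelson}. The list of blocks is a special case of the classification of $N=6$ three-algebras \cite{CK,ST}; we include a short proof. The example for $M_2(\R)$ adapts those of \cite{GS,W83,CG}.

Section 2 contains the models, the precise statement and the two counterexamples. Section 3 proves the normal form. Section 4 deals with quasi-Poisson groupoids.

We end with some notation. Everything is $C^\infty$. An object is \emph{flat} along a set if it vanishes there to infinite order. We write $\TT L=TL\oplus T^*L$. For a semisimple Lie algebra $\fs$, let $e_\alpha,e^\alpha$ be bases that are dual for the Killing form. For a bilinear map $w$ on $\fs$ put
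\[
(\kappa w)(c)=\sum_\alpha w(e_\alpha,[e^\alpha,c]).
\]
If $w(a,b)=\varphi([a,b])$, then $\kappa w=\varphi$. If $w$ is equivariant, so is $\kappa w$.

\section{Courant algebroids with semisimple isotropy}

\subsection{Isotropy and the normal representation}

A \emph{Courant algebroid} is a vector bundle $E\to M$ with a nondegenerate symmetric form, an anchor $\rho:E\to TM$ and a bracket on sections, such that
\begin{gather*}
[e,[f,g]]=[[e,f],g]+[f,[e,g]],\qquad [e,f]+[f,e]=\rho^*d\la e,f\ra,\\
\rho(e)\la f,g\ra=\la[e,f],g\ra+\la f,[e,g]\ra .
\end{gather*}
It follows that $\rho$ preserves brackets, that $\rho\rho^*=0$, that $[\rho^*dh,\cdot\,]=0$ for every function $h$, and that $[e,\rho^*\theta]=\rho^*L_{\rho(e)}\theta$ for every $1$-form $\theta$. Each operator $[e,\cdot\,]$ generates a local flow of automorphisms.

The \emph{isotropy Lie algebra} at $x$ is $\dd=\ker\rho_x/(\ker\rho_x)^\perp$. It acts on $V=T_xM/\rho(E_x)$. By the splitting theorem \cite[Theorem 5.6 and Corollary 6.1]{BBLM}, $E$ is isomorphic near $x$ to $\TT L\times E'$, where $L$ is the local leaf and the anchor of $E'$ vanishes at $x$. The isomorphism is determined by an Euler-like section, so it can be chosen equivariant for a compact group of automorphisms fixing $x$.

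We may therefore assume $\rho_x=0$. Then $\dd=E_x$ and $V=T_xM$, and the linear part of $\rho(a)$ is the vector field $v\mapsto-a\cdot v$. Let $t\in S^2\dd$ be the inverse of the metric. The quadratic part of the identity $\rho\rho^*=0$ says that
\begin{equation}\label{coiso}
t\ \text{ acts by zero on }\ S^2V\subset V\otimes V .
\end{equation}
Equivalently, all stabilizers in $\dd$ are coisotropic.

\subsection{Matrix blocks}

\begin{defn}
A \emph{block} is one of the following real representations.
\[
\begin{array}{l|l|l|l}
V_i&\dd_i&\text{action}&\text{core}\\ \hline
M_n(\R),\ n\ge2&\fsl_n(\R)\oplus\fsl_n(\R)&av-vb&SO(n)\\
M_n(\C),\ n\ge2&\fsl_n(\C)\oplus\fsl_n(\C)&av-vb&SU(n)\\
M_n(\HH),\ n\ge1&\fsl_n(\HH)\oplus\fsl_n(\HH)&av-vb&Sp(n)\\
\Herm_n,\ n\ge2&\fsl_n(\C)&av+va^*&\text{complex Grassmannians}
\end{array}
\]
An invariant form on $\dd_i$ is \emph{admissible} if it is $\mathrm{Re}\,c(\tr aa'-\tr bb')$ in the first three rows, or $c\,\mathrm{Im}\tr aa'$ in the last. Here $c\in\C$ in the second row and $c\in\R$ otherwise.
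\end{defn}

The last column is explained below.

\begin{prop}\label{blocks}
Let $\dd$ be semisimple and let (\ref{coiso}) hold. Then
\[
\dd=\dd_0\oplus\dd_1\oplus\dots\oplus\dd_s,\qquad V=V_0\oplus V_1\oplus\dots\oplus V_s,
\]
where $(\dd_i,V_i)$ is a block for $i\ge1$ and all other actions of a $\dd_i$ on a $V_j$ are zero. Given such a decomposition, an invariant metric satisfies (\ref{coiso}) if and only if it is admissible on each block.
\end{prop}

\begin{proof}
Complexify, and decompose $V$ into irreducible summands. If $W,W'$ are two different summands, then $t$ acts by zero on $W\otimes W'$. Hence no simple ideal acts nontrivially on both.

Consider one nontrivial summand $W=W_1\otimes\dots\otimes W_m$, where the simple ideal $\mathfrak g_j$ acts faithfully on $W_j$. Let $t_j$ be the component of $t$ in $S^2\mathfrak g_j$. The space $S^2W$ is the sum of the tensor products of spaces $S^2W_j$ or $\wedge^2W_j$ with an even number of exterior squares. So $t_j$ is scalar on $S^2W_j$. This scalar is nonzero, as one sees on the square of a highest weight vector. Thus $m\ge2$, and then $t_j$ is scalar on $\wedge^2W_j$ too. Since $t_j$ has zero partial traces, $t_j=c_j(P_j-1/n_j)$, where $P_j$ is the flip, $n_j=\dim W_j$ and $c_j\ne0$. In particular $\mathfrak g_j=\fsl(W_j)$.

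Condition (\ref{coiso}) now reads $\sum c_j(\epsilon_j-1/n_j)=0$ for all signs with $\prod\epsilon_j=1$. It gives $c_j+c_k=0$ for $j\ne k$. So it holds exactly when $m=2$, $c_1=-c_2$ and $n_1=n_2$.

Complex conjugation permutes the nontrivial summands. Two exchanged summands give $M_n(\C)$. A fixed summand gives $\Herm_n$ if its two simple ideals are exchanged. Otherwise $W_1$ and $W_2$ are both real or both quaternionic, which gives $M_n(\R)$ or $M_n(\HH)$.
\end{proof}

An invariant form on $\dd$ will be called admissible if it is so on each block. Admissible forms make up a vector space.

On a block put $|v|^2=\tr vv^*$. For quaternionic $v$, let $\det v$ be the determinant of the underlying complex matrix. The orbits of the invertible matrices are the components of the nonzero level sets of $\det$. We record three facts about them.
\begin{itemize}
\item[(a)] The stabilizer of an invertible $v$ is the fixed algebra of the involution $(a,b)\mapsto(vbv^{-1},v^{-1}av)$, or $a\mapsto-va^*v^{-1}$ for $\Herm_n$. Its centralizer in $\dd_i$ is zero. The involution changes the sign of every admissible form, so both of its eigenspaces are isotropic.
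\item[(b)] Polar decomposition retracts each orbit, without increasing the norm, onto the set of multiples of unitary matrices in it. This compact manifold is the core in the table.
\item[(c)] For a nondegenerate admissible form $c$, the action Courant algebroid over the orbit is exact, and (a) gives it an isotropic splitting. The resulting closed $3$-form $H_c$ is linear in $c$. In the first three rows it is, up to a fixed nonzero factor, the Cartan $3$-form of $SL_n$ \cite{Sev,LM}.
\end{itemize}
Hence the orbits have finite fundamental group, except for $M_2(\R)$. The classes $[H_c]$ span their third cohomology, except for $M_4(\R)$. For a block $V_i=M_4(\R)$ we fix an $SO(4)$-bi-invariant $3$-form on $O(4)$ whose class on each component is integral and independent of the Cartan class. Let $\omega_i$ be its pull-back to $GL_4(\R)$ by polar decomposition.

\subsection{The models}

Let $\dd$ and $V$ be as in Proposition \ref{blocks}, and write points of $V$ as $(x_0,\dots,x_s)$. A \emph{level} is a smooth $\dd$-invariant function $\ell$ on a neighbourhood of $0\in V$, with values in the nondegenerate admissible forms. Let
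\[
\eta=\sum_{V_i=M_4(\R)}f_i\,\omega_i ,
\]
where $f_i$ is an invariant function that is flat along $\det x_i=0$. The derivatives of $\omega_i$ grow at most like powers of $1/|\det x_i|$, so $\eta$ is smooth. It is closed along orbits.

\begin{defn}
The \emph{model} $E_{\ell,\eta}$ is the bundle $V\times\dd$ with the metric $\ell$, the linear anchor and the bracket
\[
[e,f]=[e,f]_\dd+L_{\rho(e)}f-L_{\rho(f)}e+\rho^*\big(\ell(de,f)+\eta(\rho e,\rho f,\cdot)\big).
\]
We write $E_\ell$ for $E_{\ell,0}$.
\end{defn}

Over each orbit this is an action Courant algebroid \cite{LM}, twisted by a closed $3$-form. Only derivatives along orbits occur, so $E_{\ell,\eta}$ is a Courant algebroid. We can now state the main theorem.

\begin{them}\label{main}
Let $E$ be a Courant algebroid with $\rho_x=0$ and $\dd=E_x$ semisimple. Assume that no block of $V=T_xM$ is $M_2(\R)$. Then the germ of $E$ at $x$ is isomorphic to the germ at $0$ of a model $E_{\ell,\eta}$.

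Suppose moreover that a compact connected group $K$ acts on $E$ and fixes $x$, and that its action on $\dd$ and $V$ is induced by a homomorphism $\fk\to\dd$. Then the isomorphism can be chosen $K$-equivariant.
\end{them}

The proof is postponed to Section 3. Here we show that the statement is sharp.

\subsection{The two exceptional blocks}

\begin{prop}\label{sharp}
Let $\dd$ and $V$ be as in Proposition \ref{blocks}, with an admissible metric.
\begin{itemize}
\item[i)] If $V_1=M_2(\R)$, there is a Courant algebroid with this linear part whose foliation is not linearizable.
\item[ii)] If $V_1=M_4(\R)$, there is a Courant algebroid with this linear part that is not isomorphic to any $E_\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Let $f(r)=e^{-1/r}$ for $r>0$ and $f(r)=0$ for $r\le0$.

\emph{i)} On $\{\det x_1>0\}$ let $\theta$ be the pull-back of the angle form of $SO(2)$ by polar decomposition. Let $Y$ be $f(\det x_1)$ times the Euler vector field of $V_1$. With $\rho$ the linear anchor, put
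\[
\rho'(a)=\rho(a)+\theta(\rho(a))\,Y .
\]
The added term extends by zero to a smooth vector field, flat at $0$. The form $\theta$ is closed, $Y$ commutes with $\rho(\dd)$, and $Y$ kills the functions $\theta(\rho(a))$. So $\rho'$ is an action. It has the same stabilizers as $\rho$, hence it defines an action Courant algebroid.

Take a rotation $a$ acting on the left, with $\theta(\rho(a))=-1$. From any point with $\det x_1>0$, the trajectory of $\rho'(a)$ has decreasing norm and converges to a point with $x_1=0$, where the rank of the anchor is smaller. For the linear action, the rank is constant on the closure of the leaf through any point of an open dense set. So the two germs of foliations are not diffeomorphic.

\emph{ii)} By \emph{i)} we may assume that $M_2(\R)$ does not occur. Call a leaf $L$ of a model \emph{generic} if no $\det x_i$ vanishes on it. Over $L$ the model is the sum of $\dd_0$ and an exact Courant algebroid, which has a \v Severa class in $H^3(L,\R)$.

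An isomorphism between germs of models preserves these classes on small generic leaves with generic image. Indeed, it changes the $3$-form by an exact form plus the pull-back of the Cartan form under a map $L\to\mathrm{Aut}(\dd_0)$ \cite{Sev,CSX}. This map is the $\dd_0$-component of the isomorphism. It is nearly constant near $0$, hence null-homotopic.

Let $m$ be the number of non-Hermitian blocks. By (c), the periods on a generic leaf of any $E_\ell$ span a $\mathbb Q$-vector space of dimension at most $m$. Now take the model with $\eta=f(\det x_1)\omega_1$ whose level has coefficient $c_1$ on the first block and $c_i+|\det x_i|^2$ on the others. Here the constants $c_i$ are those of the given metric. For a residual set of points with $\det x_1>0$, the periods on the core of the leaf span a $\mathbb Q$-vector space of dimension $m+1$. An isomorphism with some $E_\ell$ would map one of these cores into a generic leaf, which is impossible.
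\end{proof}

Together with the splitting theorem, Theorem \ref{main} and Proposition \ref{sharp} give the following.

\begin{cor}
Fix a semisimple isotropy Lie algebra $\dd$ with its metric and its normal representation $V$. All Courant algebroids with these data have a smoothly linearizable foliation if and only if $M_2(\R)$ is not a block. They are all locally of the form $\TT L\times E_\ell$ if and only if neither $M_2(\R)$ nor $M_4(\R)$ is a block.
\end{cor}

\section{Lifting of the isotropy Lie algebra}

This section proves Theorem \ref{main}. By Bochner's theorem we may regard $E$ as a Courant structure on $V\times\dd$ near $0$, with $K$ acting linearly. After a conjugation, $K$ acts on each block through unitary matrices. By a \emph{change of gauge} we mean a $K$-equivariant change of the coordinates and of the frame. All auxiliary inner products are taken $K$-invariant.

\subsection{Invariant submanifolds}

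\begin{lem}\label{fixed}
Let $\dd=\fs\oplus\fa$ be a decomposition into ideals, and write $V=V^\fs\oplus V'$ with $V'=\fs\cdot V$. There are a submanifold $N\ni0$, tangent to $V^\fs$, and a smooth map $\sigma:N\to\Hom(\fs,\dd)$, equal at $0$ to the inclusion $\iota$, such that
\[
\rho(E|_N)\subset TN,\qquad \rho\circ\sigma=0 .
\]
Both are $K$-invariant. If $E$ agrees with a model to infinite order at a point of $V^\fs$, then $(N,\sigma)$ agrees with $(V^\fs,\iota)$ to infinite order there.
\end{lem}

\begin{proof}
For constant sections $e,f$ and $z\in V$, let $[e,f]_z$ be the value of their bracket at $z$. Let $\lambda(e)$ be minus the derivative of the vector field $\rho(e)$ at $z$. Then
\begin{equation}\label{anchor}
\rho_z[e,f]_z=\lambda(e)\rho_zf-\lambda(f)\rho_ze .
\end{equation}
For $\sigma=\iota+\tau$ with $\tau\in\Hom(\fs,\fa)$, put $w(a,b)=[\sigma a,\sigma b]_z-\sigma[a,b]$. At $z=0$ we have $\kappa w=-\tau+O(\tau^2)$. By the implicit function theorem there is a unique small $\tau(z)$, smooth in $z$, for which $\kappa w$ takes values in $\sigma(\fs)$.

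Put $u=\rho_z\sigma\in\Hom(\fs,V)$, with components $u'$ in $V'$ and $u''$ in $V^\fs$. Let $\partial$ be the Chevalley--Eilenberg differential, and let $N$ be the set of $z$ at which $u'$ is orthogonal to $\partial V'$. Since $u(a)=-a\cdot z+O(|z|^2)$, this is a submanifold tangent to $V^\fs$.

We show that $u=0$ on $N$. Put $\lambda_a=\lambda(\sigma a)$ and $\Lambda_a=[\sigma a,\cdot\,]_z$. By (\ref{anchor}), $\lambda_a\rho_z-\rho_z\Lambda_a=O(|u|)$. Hence
\[
C_\lambda\rho_z-\rho_zC_\Lambda=O(|u|),\qquad C_\lambda=\sum\lambda_{e_\alpha}\lambda_{e^\alpha},\quad C_\Lambda=\sum\Lambda_{e_\alpha}\Lambda_{e^\alpha}.
\]
At $z=0$ these are the Casimir operators of $V$ and $\dd$, with kernels $V^\fs$ and $\fa$. Let $P$ be the spectral projection of $C_\lambda$ for the eigenvalues away from $0$, and $Q$ that of $C_\Lambda$ for the eigenvalues near $0$. The two sets of eigenvalues are separated, so $P\rho_zQ=O(|u|)$. Since $\dd=\sigma(\fs)\oplus\im Q$, we get
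\begin{equation}\label{Prho}
P\rho_z=O(|u|).
\end{equation}
As $z\to0$ we have $w\to0$, and (\ref{anchor}) gives $\rho_zw=\partial u+o(|u|)$. Applying $P$ and using (\ref{Prho}), we find $\partial u'=o(|u|)$. Since $H^1(\fs,V')=0$, this gives $u'=o(|u|)$ on $N$. On the other hand $\rho_z\kappa w=o(|u|)$ by the choice of $\sigma$, and $\kappa\partial u''=-u''$. So $u''=o(|u|)$. Thus $u=0$ on $N$ near $0$.

At $z\in N$ it follows that $P\rho_z=0$ and that the $\lambda_a$ preserve $\im\rho_z$. For $\xi\in T_zN$, differentiation of $u=0$ gives $\lambda_a\xi\in\im\rho_z$. Then $C_\lambda\xi\in\im\rho_z\subset\ker P$, so $P\xi=0$. By dimension, $T_zN=\ker P\supset\im\rho_z$.

The construction is canonical, hence $K$-invariant. In a model, $\sigma=\iota$ makes $w$ flat along $V^\fs$. This gives the last assertion.
\end{proof}

\subsection{The induction}

For $I\subset\{1,\dots,s\}$ put
\[
V_I=V_0\oplus\bigoplus_{i\in I}V_i,\qquad \Sigma_I=\{x\in V:\ x_i=0\text{ for some }i\in I\}.
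\]

\begin{prop}\label{step}
Suppose that $E$ agrees with a model to infinite order along $\Sigma_I\cap V_I$. After a change of gauge and a change of the model, both trivial to infinite order along $\Sigma_I$, they agree to infinite order along $V_I$.
\end{prop}

This implies Theorem \ref{main}. Indeed, treat the subsets $I$ in order of increasing cardinality. Start with $I=\emptyset$, where the hypothesis is empty, and with the model of constant level. The set $\Sigma_I\cap V_I$ is the union of the $V_J$ with $J\subsetneq I$, which have already been treated. Every $V_J$ treated before $V_I$ lies in $\Sigma_I$, so no earlier step is undone. For the last subset, $V_I=V$.

Fix $I$ from now on. Put $\fa=\bigoplus_{i\in I}\dd_i$, and let $\fs$ be the complementary ideal. Then $V^\fs=V_I$. Denote by $y$ the coordinate on $V'$. The submanifold of Lemma \ref{fixed} is the graph of a map $V_I\to V'$ that is flat along $\Sigma_I$. Subtracting this map from $y$, we may assume $N=V_I$.

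We now replace every object by its Taylor series in $y$, with coefficients smooth on $V_I$, and call the result \emph{formal}. A formal object is \emph{flat} if all its coefficients are flat along $\Sigma_I\cap V_I$. It suffices to prove Proposition \ref{step} formally, with changes that differ from the trivial ones by flat terms. Indeed, Borel's construction, with radial cut-off functions, preserves flatness and equivariance. For $\ell$ and the $f_i$ we apply it to series in the determinants of the blocks of $V'$ (and their conjugates), so that invariance is preserved too.

\subsection{The normal form over a cone}

Choose $R$ larger than the norms of the unitary matrices. For $i\in I$ put
\[
U_i=\{u\in V_i:\ |\det u|=1,\ |u|<R\},\qquad \cC_i=\R_{>0}\,U_i ,
\]
and let $\cC=V_0\times\prod_{i\in I}\cC_i$.

\begin{prop}\label{cone}
After flat changes of the gauge and of the model, and for a smaller $R$, the formal Courant algebroid $E$ equals the model over $\cC$ near $0$.
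\end{prop}

\begin{proof}
Let $B=V_0\times\prod_{i\in I}(\R\times U_i)$, and map it to $V_I$ by $x_i=r_iu_i$. Let $B_0$ be the set where some $r_i\le0$. The complement of $B_0$ is identified with $\cC$. The model pulls back to $B$, with $\fa$ acting on the factors $U_i$. The difference between $E$ and the model is flat, so $E$ extends from $\cC$ to a formal Courant algebroid on $B$ that equals the model over $B_0$.

Each object constructed below will equal the corresponding object of the model over $B_0$. This is how we keep track of flatness. If $I=\emptyset$, then $B=V_0$, and we use instead that $E$ and the model have the same linear part at $0$. We work near $\{x_0=0,\ r=0\}$. We shrink this neighbourhood and decrease $R$ finitely many times.

The functions $p=(x_0,r_i,\det u_i)$ are $\fa$-invariant. Each component of $B$ is a product $U\times P$, with $p$ the second projection. For a complex block, use multiplication by $\mathrm{diag}(e^{i\theta},1,\dots,1)$ to see this. By (a) and (b), $\dim U=\frac12\dim\fa$, and $U$ retracts onto a product of cores. So $\pi_1(U)$ is finite. We treat one component at a time.

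\medskip\noindent\emph{Step 1. Lifting $\fs$ along $y=0$.}
In this step we restrict $E$ to $y=0$. The isotropic subspace $(\ker\rho)^\perp$ is orthogonal to the nondegenerate subspace $\sigma(\fs)$. So $\rho$ has rank at most $\frac12\dim\fa$. By semicontinuity equality holds, and
\[
\ker\rho=\sigma(\fs)\oplus(\ker\rho)^\perp .
\]
Thus $\ker\rho/(\ker\rho)^\perp$ is a smooth family of Lie brackets on $\fs$, close to the given one. By rigidity of $\fs$, each nearby Lie bracket is the image of the given one under a unique small element of $\exp\mathfrak c$, where $\mathfrak c$ is a $K$-invariant complement of the derivations in $\mathfrak{gl}(\fs)$. Composing $\sigma$ with this element, we obtain
\[
[\sigma a,\sigma b]\equiv\sigma[a,b]\pmod{(\ker\rho)^\perp}.
\]
Brackets between sections of $\ker\rho$ and of $(\ker\rho)^\perp$ vanish in both orders. Hence $m(a,b)=[\sigma a,\sigma b]$ satisfies
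\[
[\sigma c,m(a,b)]=m([c,a],b)+m(a,[c,b]).
\]
Replace $\sigma$ by $\kappa m$, which is congruent to it modulo $(\ker\rho)^\perp$. Since $\kappa m$ is equivariant, we now have $[\sigma a,\sigma b]=\sigma[a,b]$.

\medskip\noindent\emph{Step 2. Lifting $\fs$ to all orders.}
Let $\cO=C^\infty(B)[[y]]$ and $\fm=(y)$. Let $\cL$ be the space of formal sections, and put $\cL_k=\fm^k\cL$. The anchor preserves $\fm$, so $[\cL_k,\cL_l]\subset\cL_{k+l}$. Suppose that $\sigma:\fs\to\cL$ satisfies
\[
w(a,b):=[\sigma a,\sigma b]-\sigma[a,b]\in\cL_k
\]
for some $k\ge1$. The operators $D_a=[\sigma a,\cdot\,]$ make $\fs$ act on each $\cL_j/\cL_{j+1}$. This action is $C^\infty(B)$-linear, since $\rho\sigma=0$ on $B$. So these modules are sums of finite-dimensional ones, and Whitehead's lemmas apply to them.

Work modulo $\cL_{k+1}$. Let $Z\subset\cL_k/\cL_{k+1}$ be the submodule of the $e$ with $[e,\cdot\,]=0$. We have
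\[
[D_a,D_b]-D_{[a,b]}=[w(a,b),\cdot\,],
\]
so $w$ is a $2$-cocycle modulo $Z$. By the second Whitehead lemma we can change $\sigma$ by a map to $\cL_k$ so that $w$ takes values in $Z$. Then $D$ is a representation. In the module $\Hom(\fs,\cL/\cL_{k+1})$ we have $a\cdot\sigma=w(a,\cdot\,)$. So $\sigma$ differs from its invariant component by a map to $Z$. Replacing $\sigma$ by this component does not change $D$, and gives $w\in\cL_{k+1}$.

Both corrections are given by the usual formulas with the Casimir operator and $\kappa$. They are therefore $K$-equivariant and vanish over $B_0$. In the limit we obtain a homomorphism $\sigma:\fs\to\cL$.

\medskip\noindent\emph{Step 3. Linearizing $\fs$.}
The Lie algebra $\fs$ acts completely reducibly on each $\cO/\fm^k$ and $\cL/\cL_k$. Take the invariant components of three objects: of $y\in\cO\otimes V'$, of the constant sections in $\fa$, and of the inclusion of $B$ in $V_0\times\prod(\R\times V_i)$. Compose the last with the nearest point retraction onto $B$. We obtain coordinates in which $\rho\sigma$ is the linear action on $V'$. We also obtain invariant sections that complete $\sigma(\fs)$ to a frame.

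By (a), there is no nonzero $\fs$-equivariant polynomial map $V'\to\fs$. Hence the invariant sections $\cL^\fs$ are orthogonal to $\sigma(\fs)$, and they form a free $\cO^\fs$-module of rank $2\dim U$. This module is closed under the bracket, and it commutes with $\sigma(\fs)$ in both orders.

\medskip\noindent\emph{Step 4. Straightening the leaves.}
The $U$-component of the anchor of $\cL^\fs$ is surjective. By counting ranks, its kernel is generated by the sections $\rho^*dh$ with $h\in C^\infty(U)$. These have zero anchor. So $\rho(\cL^\fs)$ is a flat connection on the projection $U\times P\times V'\to U$, formal in $y$, and it commutes with $\fs$.

Its holonomy is a finite group of germs of transformations of $P\times V'$ along the compact set $\{x_0=0,\ r=0\}$. These germs are trivial over $B_0$, so their $1$-jets along that set are trivial. A germ of finite order with trivial $1$-jet is the identity. As in the Reeb stability theorem, parallel transport now gives first integrals $p'$ and $y'$, equal to $p$ and $y$ over $B_0$. The first is $\fs$-invariant and the second is $\fs$-equivariant.

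We average $y'$ and $p'-p$ over $K$, using angles for the circle factors of $P$. Take $p'$ and $y'$ as new coordinates in place of $p$ and $y$. For a complex block this means multiplying $u_i$ by a scalar close to $1$. Then $\rho(\cL^\fs)$ consists of the $\fs$-invariant vector fields along $U$.

\medskip\noindent\emph{Step 5. The \v Severa class.}
Now $\cL^\fs$ is a family of exact Courant algebroids on $U$, parametrized by $p$ and the invariants of $y$. Choose a $K$-invariant isotropic splitting that equals the one in (c) over $B_0$. Let $H$ be its $3$-form. Then $H-H_\ell-\eta$ is closed along $U$ and vanishes over $B_0$.

The cores have no first cohomology. By the K\"unneth formula, the forms $H_c$ and the $\omega_i$ with $i\in I$ span $H^3(U,\R)$. Using the retraction (b) and Hodge theory on the cores, we can write
\[
H=H_{\ell'}+\eta'+d_U\varpi ,
\]
with smooth dependence on the parameters. Here $\ell'$ is an admissible form on $\fa$, and $\eta'$ is a combination of the $\omega_i$, both with coefficients constant along $U$. Over $B_0$ we have $(\ell',\eta',\varpi)=(\ell,\eta,0)$. Average $\varpi$ over $K$ and use it to change the splitting. Exact Courant algebroids with the same $3$-form are isomorphic. So $\cL^\fs$ has a frame indexed by $\fa$, whose anchors, pairings and brackets are those of the model with data $\ell',\eta'$.

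Extend $\ell'$ to $\fs$ by $\ell'(a,b)=\la\sigma a,\sigma b\ra$. The brackets of the $\sigma a$ are skew, so $\rho^*d\ell'(a,b)=0$. Thus $\ell'$ is constant on orbits and takes values in invariant forms. It is admissible by $\rho\rho^*=0$ and the computation in Proposition \ref{blocks}. Hence $E=E_{\ell',\eta'}$ on $B$ in the new gauge.

\medskip
It remains to return to $V_I$. The coefficients of $\ell'-\ell$ and $\eta'-\eta$ are functions of $p$ on each component of $B$, and they vanish when some $r_i\le0$. Since $r_i$ is a root of $|\det x_i|$, they define smooth invariant functions on $V_I$, flat along each set $\det x_i=0$ with $i\in I$. This gives the new model. Finally, multiply the difference between the change of gauge and the identity by a cut-off function of the $|u_i|$. The result descends to a flat change of gauge on $V_I$, which is unaltered over a smaller cone.
\end{proof}

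\subsection{From the cone to a neighbourhood}

For $I=\emptyset$ we have $\cC=V_I$, and Proposition \ref{step} is proved. Otherwise it follows from the next statement.

\begin{prop}\label{flow}
Let $E_0$ be a model. If the formal difference $E-E_0$ is flat and vanishes over $\cC$, then $E=\Phi^*E_0$ for a formal change of gauge $\Phi$ that differs from the identity by flat terms.
\end{prop}

\begin{proof}
Consider $W=\{x\in V_I:\ |x_0|<\epsilon,\ 0<|x_i|<\epsilon\text{ for }i\in I\}$ with the cylindrical metric $|dx_0|^2+\sum|dx_i|^2/|x_i|^2$. Put $\nu=\prod_{i\in I}|x_i|$. A function is flat if and only if its covariant derivatives of all orders are $O(\nu^n)$ for all $n$. The coefficients of $E_0$ are bounded together with all their covariant derivatives.

Let $\mathfrak p_i\subset\dd_i$ be the subspace of Hermitian elements. Define $\mu:V_i\to\mathfrak p_i$ by $(\mu(v),a)=(a\cdot v,v)$, using Euclidean inner products. Then $\mu(v)=0$ exactly when $vv^*$ is scalar. The section
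\[
e(x)=\sum_{i\in I}\mu(x_i)/|x_i|^2
\]
is $K$-invariant and has bounded derivatives of all orders on $W$. Let $X$ and $X_0$ be the linear vector fields on the bundle that correspond to $[e,\cdot\,]$ in $E$ and in $E_0$. Their flows preserve $E$ and $E_0$ respectively. The difference $X-X_0$ is flat and vanishes over $\cC$.

The flow $\varphi_t$ of $X_0$ fixes $x_0$, $y$ and each $\det x_i$, and along it
\[
\frac d{dt}\log|x_i|=-\frac{|\mu(x_i)|^2}{|x_i|^4}.
\]
So it is defined on $W$ for all $t\ge0$, and it maps each $\cC_i$ into itself. Outside $\cC_i$ the right side is at most $-c$, for some $c>0$. If $\varphi_t(x)\notin\cC$, then some coordinate $x_i$ has been outside $\cC_i$ during the whole interval $[0,t]$. Therefore
\begin{equation}\label{decay}
\varphi_t(x)\notin\cC\quad\Longrightarrow\quad\nu(\varphi_t(x))\le e^{-ct}\nu(x).
\end{equation}

By Gronwall's inequality, the $k$-jets of $\varphi_t$ and of its inverse are $O(e^{C_kt})$. Let $T$ be $X-X_0$ or $E-E_0$. It vanishes over $\cC$ and is $O(\nu^n)$ for every $n$. So (\ref{decay}) gives, for all $k$ and $n$ and for each Taylor coefficient in $y$,
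\begin{equation}\label{estimate}
|\nabla^k\varphi_t^*T|\le C_{k,n}\,e^{-t}\nu^n .
\end{equation}

Let $\Phi_t$ be the flow of the time-dependent vector field $\varphi_t^*(X-X_0)$, which is tangent to $y=0$. By (\ref{estimate}), on a smaller $W$ this flow exists for all $t\ge0$. It converges, with all derivatives and to each order in $y$, to an invertible bundle map $\Phi$. The difference between $\Phi$ and the identity is flat, so $\Phi$ extends across $\Sigma_I\cap V_I$. It is $K$-equivariant by construction.

The composite $\varphi_t\circ\Phi_t$ is the flow of $X$. Hence
\[
E=\Phi_t^*\varphi_t^*E=\Phi_t^*\big(E_0+\varphi_t^*(E-E_0)\big).
\]
Letting $t\to\infty$ and using (\ref{estimate}) again, we obtain $E=\Phi^*E_0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Quasi-Poisson groupoids}

\subsection{Doubles}

A quasi-Poisson groupoid $(\Gamma\rightrightarrows M,\Pi,\Omega)$ has a quasi-Lie bialgebroid $(A,\delta_\Pi,\Omega)$ \cite{ILX}. Such a structure on $A$ is the same as a Courant algebroid $E$ containing $A$ as a Dirac structure, together with a Lagrangian complement \cite{Roy}. A change of complement is a twist by some $t\in\Gamma(\wedge^2A)$, and it replaces $\Pi$ by $\Pi+\overrightarrow t-\overleftarrow t$. If $\Gamma$ is $\alpha$-connected, then $\delta_\Pi$ determines $\Pi$, by the universal lifting theorem applied to the $\alpha$-simply connected cover. So the pair $(E,A)$ determines the quasi-Poisson structure up to a twist.

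Theorem \ref{main} applies to the double of any quasi-Poisson groupoid. For proper groupoids we can normalize $A$ as well.

\subsection{The local model of a proper quasi-Poisson groupoid}

Restriction to a slice is a Morita equivalence near an orbit, and it transports quasi-Poisson structures up to twists \cite{BCLX}. We therefore consider a fixed point $x$ of $\Gamma$, with isotropy group $K$. Then $\fk=A_x$ is a Lagrangian subspace contained in $\ker\rho_x$. So it contains the ideal $\fk_1=(\ker\rho_x)^\perp$. If $\fk$ is semisimple, the complementary ideal $\fk_2$ is a Lagrangian subalgebra of the isotropy Lie algebra $\dd$ of the double. Thus $(\dd,\fk_2)$ is a Manin pair.

\begin{them}\label{groupoid}
Let $x$ be a fixed point of a proper quasi-Poisson groupoid. Assume that $K$ is connected and that $\fk$ and $\dd$ are semisimple. Then the blocks of $V$ are among $M_n(\C)$, $\Herm_n$ and $\HH$. Near $x$, and up to a twist, the quasi-Poisson groupoid is isomorphic to the transformation groupoid $K\ltimes(\fk_1^*\times V)$, with the structure whose double is
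\[
(\TT\fk_1^*,\ \mathrm{graph}\ \pi_{\mathrm{lin}})\times(E_\ell,\ V\times\fk_2).
\]
Here $\pi_{\mathrm{lin}}$ is the linear Poisson structure, and $\ell$ is a level for which $\fk_2$ is Lagrangian.
\end{them}

\begin{proof}
Choose a $\fk_2$-invariant Lagrangian complement of $\fk_2$ in $\dd$. The bracket of $\dd$ is then given by invariant skew tensors, which are multiples of the Cartan tensor on each simple ideal $\mathfrak h$ of $\fk_2$. Since $\dd$ is semisimple, it is a sum of algebras $\mathfrak h\oplus\mathfrak h$ and $\mathfrak h_\C$. Its simple ideals are thus compact or complex. This leaves only the stated blocks.

By the linearization theorem for proper groupoids \cite{Zung,CS}, $\Gamma$ is near $x$ the transformation groupoid of a linear action of $K$. Its constant sections define a homomorphism $j:\fk\to\Gamma(E)$ that spans $A$. The operators $[ja,\cdot\,]$ integrate to an action on $E$ of the universal cover of $K$, which is compact. The tangent space of the leaf at $x$ is $E_x/\ker\rho_x=\fk_1^*$. By the splitting theorem and Theorem \ref{main}, we may assume that $E=\TT\fk_1^*\times E_\ell$, with the linear action of $K$.

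This linear action is generated by the sections $i(a)=\hat a+a_2$. Here $\hat a$ is the vector field of $a$ on $\fk_1^*$, and $a_2$ is the component of $a$ in $\fk_2\subset\dd$. So $z=j-i$ satisfies $[z(a),\cdot\,]=0$, and
\[
z([a,b])=[i(a),z(b)]=\rho^*d\la i(a),z(b)\ra .
\]
Applying $\kappa$, we find $j(a)=i(a)+\rho^*d\phi(a)$ for an equivariant function $\phi$ with values in $\fk^*$. It vanishes at $x$, since $\fk$ is semisimple. Its differential along $\fk_1^*$ is an equivariant map to $\fk_1^*$, and it is invertible because $j$ is injective at $x$. After a linear change of coordinates it is the identity. Let $\phi_0$ be the projection $\fk_1^*\times V\to\fk_1^*$, and put
\[
j_t=i+\rho^*d\big(\phi_0+t(\phi-\phi_0)\big).
\]

The value of $j_t$ at $x$ does not depend on $t$, so $j_t$ is pointwise injective near $x$. Choose invariant sections $s_t$, vanishing at $x$, with $\la s_t,j_ta\ra=(\phi-\phi_0)(a)$. Invariance means $[j_ta,s_t]=0$. Hence
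\[
[s_t,j_ta]=\rho^*d\la s_t,j_ta\ra=\frac d{dt}\,j_ta .
\]
So the flow of $s_t$ is an equivariant automorphism of $E$ that takes $j_0$ to $j_1=j$.

The sections $j_0a$ with $a\in\fk_1$ span the graph of the linear Poisson structure. Those with $a\in\fk_2$ are constant sections of $E_\ell$. They are isotropic, so $\fk_2$ is Lagrangian for $\ell$. The isomorphism is $K$-equivariant on the base, so it identifies the transformation groupoids. By Section 4.1 it identifies the quasi-Poisson structures up to a twist.
\end{proof}

The next examples show how the groupoids $G\times D/G$ of \cite{ILX} appear in these models.

\begin{numex}
Let $K=SU(n)$, $\dd=\fsl_n(\C)$ and $V=\Herm_n$. On each leaf of positive definite matrices, the model is the groupoid of the Manin pair $(\fsl_n(\C),\mathfrak{su}(n))$. The cone $\det=0$ separates these leaves from the leaves $SL_n(\C)/SU(p,q)$.
\end{numex}

\begin{numex}
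Let $K=SU(2)$ act on $V=\HH$ by conjugation, with $\dd=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. On each sphere the model is the conjugation groupoid $K\times K\rightrightarrows K$, whose Hamiltonian spaces carry group-valued momentum maps. This is the only block with a compact Lie algebra. So, in the setting of Theorem \ref{groupoid}, a family of conjugation groupoids of a compact simple group can shrink to a point only when the Lie algebra of that group is $\mathfrak{su}(2)$.
\end{numex}

\end{document}
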